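\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\cH{{\mathcal H}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title{Realization and Classification of Intersection Space Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agust\'in and Fern\'andez de Bobadilla attach an intersection space complex to
every intersection space pair, and obtain all intersection space complexes by
splitting one triangle for each stratum. We prove a converse to the first
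result: under a connectivity hypothesis on the links and a mild condition on
the perversity, a complex comes from a pair if and only if its splittings are
multiplicative. We give an optimal bound on the dimension of the strata under
which every complex comes from a pair. We then show that every affine variety
over $\QQ$ with an involution is the parameter space of the middle perversity
intersection space complexes of a compact pseudomanifold with three strata.
The involution is Verdier duality, and its fixed points are the complexes that
come from pairs. In particular there is a compact oriented pseudomanifold with
strata of even codimension which has exactly two intersection space complexes,
neither satisfying Poincar\'e duality, and no intersection space pair.
\end{abstract}

\maketitle

\section{Introduction}

Banagl's theory of intersection spaces \cite{Ban10} seeks to restore
Poincar\'e duality on a pseudomanifold by changing the space near its
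singularities. For non-isolated singularities the homology of the links has to
be truncated in families, which is not always possible. Trivial link bundles
are treated in \cite{Ban10}, certain twisted ones in \cite{Gai}, and some
stratifications of depth two in \cite{Ban12}. Banagl and Chriestenson
\cite{BC} treat depth one, assuming that an equivariant truncation is given,
and prove duality when certain characteristic classes vanish. Essig
\cite{Ess} proves duality for a de Rham version of the theory on a class of
spaces with three strata.

The framework for arbitrary depth is due to Agust\'in and Fern\'andez de
Bobadilla \cite{AF}. They define intersection space pairs, show that each pair
yields an intersection space complex, and prove that such a complex extends
over a new stratum exactly when a truncation triangle splits. In depth one the
complexes form an affine space, and a generic one satisfies Poincar\'e
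duality. With Essig \cite{AEF} they later constructed self-dual complexes in
any depth from compatible trivializations of the link bundles. The problems of
deciding when intersection spaces exist, and when they satisfy duality, are
described as open in \cite{AEF}.

We address two questions from \cite[Section 2.6]{AF}. Question (2) asks
whether the existence of a complex is the only obstruction to the existence of
a space. It is not, and we identify the remaining obstruction. Question (5)
asks for generic Poincar\'e duality in arbitrary depth. We show that it fails
in depth two, where the affine space of the depth one theory can be replaced
by any affine variety.

\section{Main results}

We describe the results in the order in which they are proved.
Section~\ref{sec:pre} fixes conventions; in particular pairs are considered up
to homotopy, and truncations may be infinite complexes. Statements of
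\cite{AF} are numbered as in its arXiv version.

\subsection{From constructible complexes to topology}

In Section~\ref{sec:real} we call an intersection space complex
\emph{multiplicative} if its successive splittings can be made in sheaves of
commutative differential graded algebras (cdgas). Theorem~\ref{th:mult} says
that these are exactly the complexes that come from pairs, provided that the
links are connected with $b_1=0$. There is also a condition on the perversity,
which is then automatic for the middle perversity and even codimensions. The
depth is arbitrary and no structure on the link bundles is assumed. Without
the hypothesis on $b_1$, rational cochains do not decide existence
(Example~\ref{ex:torsion}).

Theorem~\ref{th:range} shows that \emph{every} complex comes from a pair if
the singular strata have homotopy dimension at most $s$, the links have no
reduced rational homology below degree $s$, and the truncation degrees are at
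least $s$. The dimension bound is optimal for every $s$
(Example~\ref{ex:sharp}). If the singular strata are homotopy equivalent to
graphs, a pair exists with no hypothesis on links or perversity. This lifts
\cite[Corollary 9.11]{AF} from complexes to spaces.

\subsection{The space of intersection space complexes}

Given an affine variety $V$ over $\QQ$ with an involution $\iota$, we
construct in Section~\ref{sec:univ} a compact oriented pseudomanifold with
three strata whose middle perversity complexes, over any field $\FF$ of
characteristic zero, are parametrized by $V(\FF)$ (Theorem~\ref{th:univ}).
Verdier duality acts by $\iota$, and the rational complexes that come from
pairs are the fixed points. This is a universality theorem in the spirit of
those of Mn\"ev and Vakil (see \cite{Va}), which are not used in the proof.

\subsection{Duality}

In Section~\ref{sec:dual} we take for $V$ two points exchanged by $\iota$. The
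resulting space has two complexes, and both have $b_5\neq b_{d-5}$
(Theorem~\ref{th:nopd}). So no notion of genericity can give Poincar\'e
duality in depth two. We also exhibit a space of depth one which has
intersection space pairs, all of which violate duality
(Example~\ref{ex:pairs}).

\subsection{Open questions}

\begin{enumerate}
\item Our examples are built by surgery. Do Theorems~\ref{th:univ}
and~\ref{th:nopd} have analogues for complex projective varieties?
\item What replaces Theorem~\ref{th:mult} when links have $b_1\neq0$?
\end{enumerate}

\section{Intersection space complexes and pairs}\label{sec:pre}

Let $X=X_d\supset X_{d-2}\supset\dots\supset X_0$ be a topological
pseudomanifold. Put $\Sigma=X_{d-2}$, $U_k=X\setminus X_{d-k}$ and
$S_k=U_{k+1}\setminus U_k$, with inclusions $i_k:U_k\to U_{k+1}$ and
$j_k:S_k\to U_{k+1}$. Fix complementary perversities $\bar p,\bar q$. All
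functors are derived, and coefficients are rational unless otherwise stated.

\subsection{Complexes}

For a constructible complex $K$ put $C_k=j_k^*i_{k*}(K|_{U_k})$. Then $K$ is
an \emph{intersection space complex} of perversity $\bar p$ if
$K|_{U_2}\cong\QQ$ and the natural map $j_k^*K\to\tau_{>\bar q(k)}C_k$ is an
isomorphism for every $k$. The bound on the amplitude in
\cite[Definition 6.2]{AF} follows by induction on $k$. A \emph{splitting} of a
complex $C$ at $q$ is a retraction $\lambda:C\to\tau_{\leq q}C$ of the natural
map in the derived category.

\begin{theorem}[{\cite[Theorems 7.3 and 10.1, Remark 7.5]{AF}}]\label{th:AF}
Let $K$ be an intersection space complex on $U_k$ and let $q=\bar q(k)$. The
intersection space complexes on $U_{k+1}$ extending $K$ are those given by the
triangles
\begin{equation}\label{eq:tri}
K_\lambda\longrightarrow i_{k*}K\longrightarrow j_{k*}\tau_{\leq q}C_k
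\xrightarrow{[1]},
\end{equation}
where the second map is restriction followed by a splitting $\lambda$. Two
splittings give isomorphic complexes if and only if they are conjugate by an
automorphism of $K$. If splittings exist, they form a torsor under
$\Hom(\tau_{>q}C_k,\tau_{\leq q}C_k)$.

If $X$ is oriented, $\mathcal D(-)[-d]$ takes intersection space complexes of
perversity $\bar p$ to those of perversity $\bar q$.
\end{theorem}

The proofs apply without change over any field of characteristic zero.

\subsection{Pairs}

We read the construction of \cite[Sections 3--5]{AF} up to homotopy. Thus a
pair $(Z,Y)$ is any map $Y\to Z$, limits and colimits are homotopy limits and
colimits, and a fibration is a local system of spaces, which we denote by its
fibre. We write $C^*$ for Sullivan's commutative cochains.

A \emph{$q$-truncation} of a fibration of pairs $(L,N)$ is a map of fibrations
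$(L',N')\to(L,N)$ which on fibres is an isomorphism on $H_i$ for $i\leq q$,
and such that $H_i(L',N')=0$ for $i>q$. It induces the splitting
\[
C^*(L,N)\to C^*(L',N')\cong\tau_{\leq q}C^*(L,N).
\]

Let $\mathcal E(X)$ be the $\infty$-category of exit paths of $X$.
Constructible sheaves of complexes, or of cdgas, are the same as functors on
$\mathcal E(X)$, compatibly with restriction (\cite[Theorem A.9.3]{HA},
\cite{PT}). Since $i_{k*}$ preserves constructibility, it corresponds to right
Kan extension.

An intersection space pair is recorded by a contravariant functor $(Z,Y)$ on
$\mathcal E(X)$, whose value at $x$ is the part of the pair over a small
neighbourhood of $x$. It is built as follows. On $U_2$ it is
$(\mathrm{pt},\emptyset)$. Once it is defined on $U_k$, its left Kan extension
restricts on $S_k$ to the \emph{fibration of link pairs} $(L,N)$. One chooses
a $\bar q(k)$-truncation, if there is one, and extends the functor over $S_k$
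by
\[
(Z,Y)=(L\cup cL',\,N\cup cN'),
\]
where $c$ is the cone and $c\emptyset$ is the vertex. The pair itself is the
colimit of $(Z,Y)$, and its complex is $K=C^*(Z,Y)$. Cochains turn colimits
into limits, so $C_k=C^*(L,N)$, and the splitting in \eqref{eq:tri} is the one
induced by the truncation. A complex \emph{comes from a pair} if it is
isomorphic to such a $K$.

One may always take $N'=N$. Indeed, suppose that over $U_k$ there is a
relative homology equivalence from $(Z,Y)$ to a functor $(\bar Z,\bar Y)$
built with this restriction. Then $(L'\cup_{N'}\bar N,\bar N)$ is a truncation
of $(\bar L,\bar N)$, and by the five lemma the equivalence extends over
$S_k$. From now on a truncation is therefore a factorization $N\to L'\to L$.
Then $Y$ is a point over $\Sigma$ and is empty elsewhere, so
$C^*(Y)=\QQ_\Sigma$. All the fibres $L,N$ have finite-dimensional cohomology.

\begin{lemma}\label{lem:link}
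Suppose that $(Z,Y)$ is constructed over $U_k$, and that the stalks of its
complex $K$ on $\Sigma\cap U_k$ vanish in degrees $\leq r$. For $x\in S_k$ and
$i\leq r$, the group $H^i(L_x)$ is the $i$-th cohomology group of the link of
$x$ in $X$.
\end{lemma}

\begin{proof}
The stalk of $C^*(Z)$ is $\QQ$ at regular points and $\QQ\oplus K_y$ at
singular points $y$. Hence the cone of $\QQ\to C^*(Z)$ lies in degrees $>r$.
This remains true after applying $j_k^*i_{k*}$.
\end{proof}

\begin{remark}\label{rem:ideal}
If $N=\emptyset$ and $\lambda$ is induced by a truncation, then the kernel of
$\lambda$ on the cohomology of the total space of $L$ is an ideal, because it
is the kernel of a pull-back map.
\end{remark}

\section{Realization of intersection space complexes}\label{sec:real}

\subsection{Multiplicative complexes}

\begin{definition}
Let $A_1\to A_2$ be a map of locally constant sheaves of cdgas with fibre $C$.
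A \emph{multiplicative splitting} at $q$ is a factorization $A_1\to A\to A_2$
through a locally constant sheaf of cdgas such that the composite
$\tau_{\leq q}C\to C\to\operatorname{fib}(A\to A_2)$ is a quasi-isomorphism.
It determines a splitting $\lambda$ of $C$.
\end{definition}

Let $\mathcal A\to\QQ_\Sigma$ be a map of constructible sheaves of cdgas on
$U_k$ whose fibre $K$ is an intersection space complex. Given a multiplicative
splitting $j_k^*i_{k*}\mathcal A\to A\to j_k^*i_{k*}\QQ_\Sigma$ at
$\bar q(k)$, extend $\mathcal A\to\QQ_\Sigma$ to $U_{k+1}$ by
\begin{equation}\label{eq:alg}
i_{k*}\mathcal A\times_{j_{k*}A}j_{k*}\QQ\longrightarrow
i_{k*}\QQ_\Sigma\times_{j_{k*}j_k^*i_{k*}\QQ_\Sigma}j_{k*}\QQ=\QQ_\Sigma .
\end{equation}
The fibre of this map is $K_\lambda$. We call an intersection space complex
\emph{multiplicative} if it is obtained by iterating \eqref{eq:alg}, starting
from $\mathcal A=\QQ$ on $U_2$.

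For a cdga $A$ let $\langle A\rangle=\operatorname{Map}(A,\QQ)$ be its
Sullivan realization. Maps $Z\to\langle A\rangle$ correspond to maps
$A\to C^*(Z)$. We use the following theorem \cite{Su,BG}: if $H^*(A)$ has
finite type and equals $\QQ$ in degrees $\leq1$, concentrated in degree $0$,
then $\langle A\rangle$ is simply connected and $A\to C^*\langle A\rangle$ is
a quasi-isomorphism. Sullivan models of truncations were used for isolated
singularities by Klimczak \cite{Kl}.

In the next two propositions $(L,N)$ is a fibration of pairs whose fibres have
finite-dimensional cohomology.

\begin{proposition}\label{prop:mult}
Suppose that $L$ is connected with $H^1(L)=0$, and that $q\geq2$ or
$N=\emptyset$. Then every multiplicative splitting $C^*(L)\to A\to C^*(N)$ at
$q\geq 0$ is obtained by applying $C^*$ to a $q$-truncation.
\end{proposition}

\begin{proof}
If $N=\emptyset$ then $H^*(A)=H^{\leq q}(L)$. In general the fibre of
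$C^*(L)\to A$ lies in degrees $>q$, so for $q\geq2$ we have $H^i(A)=H^i(L)$
when $i\leq1$. Thus Sullivan's theorem applies to the stalks of $A$ and of
$C^*(L)$. Define, fibrewise,
\[
L'=L\times_{\langle C^*(L)\rangle}\langle A\rangle .
\]
By adjunction the given factorization yields $N\to L'\to L$, together with a
map $A\to C^*(L')$ under $C^*(L)$ and over $C^*(N)$.

The map $L\to\langle C^*(L)\rangle$ is a rational homology equivalence with
simply connected target. By the Serre spectral sequence its homotopy fibre is
rationally acyclic. The map $L'\to\langle A\rangle$ has the same homotopy
fibre, so it is a rational homology equivalence. Hence $A\to C^*(L')$ is a
quasi-isomorphism.
\end{proof}

\begin{theorem}\label{th:mult}
Suppose that all links of $X$ are connected with $b_1=0$, and that
$\bar q(k)\geq2$ whenever a point of $S_k$ has a link with singular strata.
Then an intersection space complex comes from a pair if and only if it is
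multiplicative. In particular $X$ has an intersection space pair if and only
if it has a multiplicative intersection space complex.
\end{theorem}

\begin{proof}
Given a pair, take $\mathcal A=C^*(Z)$ and $A=C^*(L')$. Since
$C^*(L\cup cL')=C^*(L)\times_A\QQ$, each step of its construction is an
instance of \eqref{eq:alg}. This direction uses no hypothesis.

Conversely, suppose inductively that $\mathcal A\to\QQ_\Sigma$ is
$C^*(Z)\to C^*(Y)$ on $U_k$. The stalk of $K$ at a singular point vanishes in
degrees $\leq1$. If the link has singular strata, this follows from the
hypothesis on $\bar q$. Otherwise the stalk is part of the positive degree
cohomology of the link, and $b_1=0$. By Lemma~\ref{lem:link}, $L$ is connected
with $H^1(L)=0$. Proposition~\ref{prop:mult}, applied over each component of
$S_k$, realizes the next multiplicative splitting and completes the induction.
\end{proof}

The hypothesis on links excludes strata of codimension two. If all
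codimensions are even, links with singular strata therefore occur only for
$k\geq6$, where the middle perversity is at least $2$.

\subsection{Strata of small dimension}

A space has \emph{homotopy dimension at most $s$} if it is homotopy equivalent
to a simplicial complex of dimension at most $s$.

\begin{proposition}\label{prop:range}
Let $q\geq s\geq1$. Suppose that the base has homotopy dimension at most $s$
and that $\widetilde H_i(L)=0$ for $i<s$. Then every splitting $\lambda$ of
$C=C^*(L,N)$ at $q$ is induced by a $q$-truncation.
\end{proposition}

\begin{proof}
If $s\geq2$ we may assume that $L$ is simply connected. Indeed, as in the
proof of Proposition~\ref{prop:mult}, a truncation of
$(\langle C^*(L)\rangle,N)$ pulls back to one of $(L,N)$ with the same
cochains.

Let $\rho:C_*(L,N)\to Q$ be the dual of the section $\tau_{>q}C\to C$
annihilated by $\lambda$. It defines a fibrewise map
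$(L,N)\to(\Omega^\infty Q,0)$, where $\pi_i(\Omega^\infty Q)=H_i(Q)$. Let $G$
be the homotopy fibre of $L\to\Omega^\infty Q$. We have $N\to G\to L$, and
$G\to L$ is $q$-connected. A truncation that factors through $G$ under $N$
annihilates the same section as $\lambda$, so it induces $\lambda$.

\emph{Step 1: one fibre.} Let $N\to R\to G$ be a factorization with
$H_i(R,N)=0$ for $i\geq q+s$. We claim that $R\to G$ factors through a
truncation.

Attach cells of dimension $\leq q$ to make $R\to G$, and hence $R\to L$,
$q$-connected. This preserves the hypothesis on $R$. The map $\rho$ induces a
surjection $H_*(L,R)\to H_*(Q)$; call its kernel $V_*$. For $i>q+s$ the map
$H_i(L,N)\to H_i(L,R)$ is onto, so $V_i=0$.

The image of $\pi_i(L,R)$ spans $H_i(L,R)$ for $i\leq q+s$. For $s=1$ this is
the relative Hurewicz theorem. For $s\geq2$ let $\Phi$ be the homotopy fibre
of $R\to L$, which is $(q-1)$-connected. In the spectral sequence
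\[
H_a(L)\otimes\widetilde H_{b-1}(\Phi)\Rightarrow H_{a+b}(L,R)
\]
the nonzero terms with $a>0$ have $a+b>q+s$. So
$\widetilde H_{i-1}(\Phi)\to H_i(L,R)$ is onto. Also
$\pi_{i-1}(\Phi)\otimes\QQ\to\widetilde H_{i-1}(\Phi)$ is onto by the rational
Hurewicz theorem \cite{KK}, since $i-1\leq2q-1$.

Hence $V_*$ has a basis represented by elements of $\pi_*(L,R)$. They vanish
in $\pi_*(L,G)=H_*(Q)$, so they lift to $\pi_*(G,R)$. Attaching the
corresponding cells gives $R\to L'\to G$ with
$H_*(L,L')=H_*(L,R)/V_*=H_*(Q)$. Thus $L'$ is a truncation.

\emph{Step 2: all fibres.} Replace the base by a simplicial complex of
dimension at most $s$. Fibrations over it are the functors on its face poset
that send all arrows to equivalences. We build a functor
$\sigma\mapsto(N_\sigma\to L'_\sigma\to G_\sigma)$, with values in
truncations, by induction on $\dim\sigma$. Let $R$ be the colimit, in spaces
under $N_\sigma$, of the $L'_\tau$ over the proper faces $\tau$ of $\sigma$.
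The indexing poset has dimension at most $s-1$, so $H_i(R,N_\sigma)=0$ for
$i\geq q+s$. Step 1 supplies $L'_\sigma$.

The maps $L'_\tau\to L'_\sigma$ are rational homology equivalences. Such
equivalences form the left class of a factorization system on spaces
(\cite{Bou}, \cite[Proposition 5.5.5.7]{HTT}). Use it to factor
$L'_\sigma\to\widehat L_\sigma\to G_\sigma$ functorially. The maps
$G_\tau\to G_\sigma$ are equivalences, so by uniqueness of factorizations the
maps $\widehat L_\tau\to\widehat L_\sigma$ are too. Therefore $\widehat L$ is
a fibration, and it is the required truncation.
\end{proof}

\begin{theorem}\label{th:range}
Suppose that all singular strata of $X$ have homotopy dimension at most $s$,
where $s\geq1$.
\begin{enumerate}
\item If all links have $\widetilde H_i=0$ for $i<s$, and $\bar q(k)\geq s$
whenever $S_k\neq\emptyset$, then every intersection space complex comes from
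a pair.
\item If $s=1$, then $X$ has an intersection space pair for every perversity.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows by induction on $k$ from Theorem~\ref{th:AF},
Lemma~\ref{lem:link} and Proposition~\ref{prop:range}.

For (2) we must truncate a fibration $(L,N)$ over a graph. Passing to the
covering whose fibre is $\pi_0(L)$, we may assume that $L$ is connected. If
$q\geq1$, a splitting exists, because local systems on a graph have no
cohomology above degree one. Proposition~\ref{prop:range} then applies. If
$q=0$, take $L'=N$ when $N\neq\emptyset$, and take a section of $L$ otherwise.
\end{proof}

\subsection{Counterexamples}

\begin{example}\label{ex:sharp}
Let $X$ be the product of $S^{s+1}$ with the suspension of
$S^s\times S^{s+1}$. For the middle perversity $q=s$. Let $x,y$ be the
generators of degrees $s,s+1$ of the cohomology of the link, and let $e$ be
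the top class of a component of the singular stratum. There is a splitting
with $\lambda(y)=e$ and $\lambda(xy)=0$. Its kernel contains $y-e$ but not
$x(y-e)$. By Remark~\ref{rem:ideal} its complex does not come from a pair. So
Theorem~\ref{th:range}(1) fails for strata of dimension $s+1$.
\end{example}

\begin{example}\label{ex:torsion}
Let $E$ be the oriented circle bundle over $B=\mathbb{RP}^3$ with nonzero
Euler class. The map $E\to E/\{\pm1\}\cong B\times S^1$ is a fibrewise
rational equivalence, so $E$ has a multiplicative splitting at $0$. Suppose
that $E'\to E$ is a $0$-truncation. Its fibre is connected with
$H^1(-;\ZZ)=0$, so $H^2(B;\ZZ)\to H^2(E';\ZZ)$ is injective. This is
impossible, since the Euler class vanishes on $E$. The fibrewise cone on $E$
shows that the hypothesis on $b_1$ in Theorem~\ref{th:mult} cannot be dropped.
\end{example}

\section{Pseudomanifolds with prescribed intersection space complexes}
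\label{sec:univ}

From now on the perversity is the middle one.

\begin{theorem}\label{th:univ}
Let $V$ be an affine variety over $\QQ$, possibly reducible or empty, with an
involution $\iota$. There are a closed embedding $V\subset\mathbb A^{2n}$ and
a compact oriented pseudomanifold $X$ of even dimension $d$, with three
connected strata of even codimension, simply connected links and trivial link
bundles, such that the following holds for coefficients in any field $\FF$ of
characteristic zero.
\begin{enumerate}
\item The intersection space complexes on the complement of the closed stratum
are classified by their splittings, which form the affine space $\FF^{2n}$.
The complex with parameter $w$ extends to $X$ if and only if $w\in V(\FF)$,
and then the extension $K_w$ is unique. Thus $w\mapsto K_w$ is a bijection
from $V(\FF)$ to the isomorphism classes of intersection space complexes on
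$X$.
\item For $\FF=\QQ$, the complex $K_w$ comes from a pair if and only if
$\iota(w)=w$.
\item $\mathcal DK_w[-d]\cong K_{\iota(w)}$.
\end{enumerate}
\end{theorem}

We prove (1) and (2) here, and (3) in Section~\ref{sec:dual}. All choices are
made over $\QQ$, and scalars are then extended to $\FF$.

\subsection{Linear algebra}

Embed $V$ in $\mathbb A^n$, and then in $\mathbb A^n\times\mathbb A^n$ by
$v\mapsto(v,\iota v)$. Write $w=(a,b)$ and $w^*=(b,a)$, so that
$\iota(w)=w^*$ on $V$. Let $f_1,\dots,f_r$ define $V$. Let $\mathcal M$ be the
set of monomials in $w$ of degree at most a fixed bound for the degrees of the
$f_h$. For each $\mu\neq1$ in $\mathcal M$ choose a factorization
$\mu=t_\mu\mu'$ with $t_\mu$ a variable, and define
\[
A(w):\FF^{\mathcal M}\to\FF^{\mathcal M\setminus\{1\}},\qquad
(A(w)z)_\mu=z_\mu-t_\mu(w)z_{\mu'} .
\]
This map is onto, its kernel is spanned by $(\mu(w))_\mu$, and its entries are
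affine functions of $w$.

For a large integer $m$ consider the torus
\[
F=S^1\times\big((S^1)^3\big)^{n+1}\times F'
\]
of dimension $2m-5$, where $F'$ is a torus. Let $\theta\in H^1(F)$ and
$\alpha_0,\dots,\alpha_n\in H^3(F)$ be the top classes of the first $n+2$
factors. We identify $a$ with $\sum_{i\geq1}a_i\alpha_i$, and likewise $b$.
Take $m\geq7$ so large that there are linearly independent families
\[
u_\mu\in H^{m-2}(F'),\qquad v_\mu\in H^{m-4}(F')\qquad(\mu\in\mathcal M).
\]
By Poincar\'e duality on $F'$ there are classes $v'_h\in H^{m-4}(F)$,
divisible by $\alpha_0\cdots\alpha_n$, such that $\int_Fu_\mu\theta v'_h$ is
the coefficient of $\mu$ in $f_h$.

Let $L=S^2\times S^3$, with generators $x\in H^2(L)$ and $y\in H^3(L)$. Put
$P=F\times L$, of dimension $2m$, and
\[
J=H^*(F)\oplus H^*(F)x\subset H^*(P).
\]
Define $\ell_w,\ell':H^*(P)\to J$ by $\ell_w|_J=\mathrm{id}$, $\ell'|_J=0$
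and, for $u,v\in H^*(F)$,
\[
\ell_w(uy+vxy)=u(\alpha_0+a)+vx(\alpha_0+b),\qquad
\ell'(uy+vxy)=u\theta+vx\theta .
\]
In $H^{m+1}(P)$ put $\xi_\mu=u_\mu y+v_\mu xy$ and $\eta_h=v'_hxy$. Note that
$\ell_w(\eta_h)=0$. The classes $u_\mu\alpha_i$ and $v_\mu x\alpha_i$, for
$0\leq i\leq n$, are linearly independent, and $A(w)$ is affine in $w$. So
there is a linear map $\pi:J^{m+1}\to\QQ^{\mathcal M\setminus\{1\}}$ with
\begin{equation}\label{eq:pi}
\pi\ell_w\Big(\sum z_\mu\xi_\mu\Big)=A(w)z\qquad\text{for all }w,z .
\end{equation}
Set
\[
\Gamma=\ker\pi\oplus\operatorname{span}(\xi_\mu)\oplus
\operatorname{span}(\eta_h)\subset H^{m+1}(P),
\]
and let $\Gamma^\perp\subset H^{m-1}(P)$ be its orthogonal for the Poincar\'e
pairing.

\begin{lemma}\label{lem:lin}
For every $w$, the map $\ell_w:\Gamma\to J^{m+1}$ is surjective and the map
$\ell_w:\Gamma^\perp\to J^{m-1}$ is injective. Moreover
\[
\ell'(\Gamma\cap\ker\ell_w)\subset\ell_w(\Gamma^\perp)
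\quad\Longleftrightarrow\quad w\in V(\FF).
\]
\end{lemma}

\begin{proof}
The $H^*(F)$-module $I_w=\ker\ell_w$ is free on $y-\alpha_0-a$ and
$x(y-\alpha_0-b)$. Odd classes square to zero, and so does $x$. Hence the
product of a generator of $I_w$ and a generator of $I_{w^*}$ has no $xy$ term.
By dimension, $I_w^\perp=I_{w^*}$. Similarly $J^\perp=J$.

Surjectivity follows from \eqref{eq:pi}, since $A(w)$ is onto and
$\ker\pi\subset\Gamma$. Applied to $w^*$ it says that
$\Gamma+I^{m+1}_{w^*}=H^{m+1}(P)$. Taking orthogonals gives
$\Gamma^\perp\cap I_w=0$, which is the injectivity.

An element of $J^{m-1}$ lies in $\ell_w(\Gamma^\perp)$ if and only if it lies
in $\Gamma^\perp+I_w$, that is, if and only if it is orthogonal to
$\Gamma\cap I_{w^*}$. So the inclusion in the statement says that
$\beta(\zeta,\zeta')=\int_P\ell'(\zeta)\zeta'$ vanishes on
$(\Gamma\cap I_w)\times(\Gamma\cap I_{w^*})$. The form $\beta$ is zero if
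either argument is in $J$, and
\[
\beta(uy+vxy,\,u'y+v'xy)=\int_F(u\theta v'+v\theta u').
\]
By \eqref{eq:pi}, $\Gamma\cap I_w$ is spanned by the $\eta_h$ and by
$\xi(w)-\ell_w\xi(w)$, where $\xi(w)=\sum\mu(w)\xi_\mu$. We have
$\beta(\eta_h,\eta_{h'})=0$. We also have $\beta(\xi_\mu,\xi_\nu)=0$, because
the integrand comes from $S^1\times F'$. Finally
\[
\beta(\xi(w),\eta_h)=f_h(w),\qquad\beta(\eta_h,\xi(w^*))=\pm f_h(w^*).
\]
Since $V$ is stable under $w\mapsto w^*$, the lemma follows.
\end{proof}

\subsection{Construction of the pseudomanifold}

Framings are stable framings, and $\Sym$ denotes the free graded commutative
algebra. The next lemma is a standard application of surgery.

\begin{lemma}\label{lem:fill}
Let $Y$ be a closed framed manifold of dimension $e\geq4$ which is a framed
boundary. Let $\Lambda\subset H^{\geq2}(Y)$ be a graded subspace such that
$\Sym\Lambda$ is zero in degree $e$. Then $Y$ is the framed boundary of a
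compact simply connected manifold $Z$ with a lift $\Lambda\to H^*(Z)$ of the
inclusion, such that $\Sym\Lambda\to H^*(Z)$ is an isomorphism in degrees less
than $\lfloor(e+1)/2\rfloor$.
\end{lemma}

\begin{proof}
The subspace $\Lambda$ defines a map from $Y$ to a product $G_\QQ$ of rational
Eilenberg--MacLane spaces with cohomology $\Sym\Lambda$. The reduced framed
bordism of $G_\QQ$ is its reduced rational homology, which vanishes in degree
$e$. So the map extends over a framed null-bordism $Z$ of $Y$. Now $G_\QQ$ is
a telescope of products $G$ of spaces $K(\ZZ,i)$ with the same rational
cohomology. By compactness $Z$ maps to one of them. Since $G$ has finite
skeleta, framed surgery in the interior of $Z$ makes $Z\to G$ a
$\lfloor(e+1)/2\rfloor$-connected map \cite[Theorem 1.2]{Wa}.
\end{proof}

Let $T=S^2$, with top class $\epsilon$. Give $F$ and the two-spheres bounding
framings, and give $S^3$ its left invariant framing. We apply
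Lemma~\ref{lem:fill} three times.

First apply it to $F\times T$ and
$\Lambda=\operatorname{span}(\alpha_1,\dots,\alpha_n)$. This is allowed since
$2m-3>3n$. We obtain a manifold $B$ with $\partial B=F\times T$ and
\[
H^3(B)=\operatorname{span}(\alpha_1,\dots,\alpha_n),\qquad
H^1(B)=H^2(B)=H^4(B)=H^5(B)=0 .
\]

Next apply it to $P$ and $\Lambda=J^{m-2}\oplus\Gamma^\perp$. This is allowed
since $2(m-1)<2m<3(m-2)$. We obtain $M$ with $\partial M=P$ and
$\widetilde H^i(M)=0$ for $i<m-2$. The restriction $H^i(M)\to H^i(P)$ has
image
\begin{equation}\label{eq:images}
J^{m-2},\quad\Gamma^\perp,\quad\Gamma,\quad J^{m+2}
\qquad\text{for }i=m-2,\ m-1,\ m+1,\ m+2,
\end{equation}
and is injective for $i=m-2,m-1,m+2$. The assertions in degrees above $m$
follow from Lefschetz duality: the image of restriction is its own orthogonal,
and $H^{m+2}(M,P)\to H^{m+2}(M)$ is dual to the zero map
$H^{m-1}(M,P)\to H^{m-1}(M)$.

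Choose $g:F\times T\to S^3$ with $g^*y=\alpha_0+\epsilon\theta$, for instance
the pointwise product of degree one maps from $(S^1)^3$ and from
$S^1\times T$. Let $\varphi$ be the diffeomorphism
$(p,z,z')\mapsto(p,z,g(p)z')$ of $(F\times T)\times S^2\times S^3$. Then
\begin{equation}\label{eq:twist}
\varphi^*x=x,\qquad\varphi^*y=y+\alpha_0+\epsilon\theta .
\end{equation}
Viewing $\varphi$ as a map $\partial B\times L\to T\times\partial M$, form the
closed manifold
\[
E=(B\times L)\cup_\varphi(T\times M).
\]
The derivative of $\varphi$ is unipotent triangular in the given framings. So
$E$ is framed, after reversing the framing of one piece. If $D$ is a framed
null-bordism of $F$, then $E$ is framed bordant to the disjoint union of
\[
(B\times L)\cup_\varphi(D\times T\times L)\qquad\text{and}\qquad
T\times\big((D\times L)\cup M\big).
\]
Each of these is a framed product with $S^2$, so $E$ is a framed boundary.

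Let $\kappa\in H^2(B,\partial B)$ be the coboundary of $\theta$. It is nonzero
because $H^1(B)=0$. Since $H^4(T\times M)=0$, we have an inclusion
\begin{equation}\label{eq:incl}
H^5(B\times L,\partial B\times L)=H^5(E,T\times M)\subset H^5(E).
\end{equation}
The third application of Lemma~\ref{lem:fill} gives $W$ with $\partial W=E$
such that the image of $H^5(W)$ in $H^5(E)$ is spanned by $\kappa y$. This
property is needed only for Theorem~\ref{th:nopd}.

Put $L_T=M\cup_P(F\times cL)$ and
\[
X=W\cup_E\big((B\times cL)\cup_\varphi(T\times cL_T)\big).
\]
Here the fibrewise cone of $\varphi$ glues $\partial B\times cL$ to
$T\times F\times cL\subset T\times L_T$. This is a compact oriented
pseudomanifold of dimension $d=2m+4$, with connected regular stratum. One
singular stratum, $B^\circ$, is $B$ with an open collar attached; it has
codimension $6$ and link $L$. The other is $T$; it has codimension $2m+2$ and
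link $L_T$, which is simply connected by van Kampen's theorem. Both link
bundles are trivial. The truncation degrees are $2$ and $m$.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:univ}(1)]
On $B^\circ$ the complex $C_6$ is the sum of the shifted constant sheaves
generated by $1,x,y,xy$. Since $H^1(B)=H^5(B)=0$, its splittings at $2$ are
\[
\lambda_w(y)=a,\qquad\lambda_w(xy)=xb,\qquad w=(a,b)\in H^3(B)^2=\FF^{2n}.
\]
The automorphisms of the constant sheaf on the regular stratum are scalars,
and they act trivially on splittings. By Theorem~\ref{th:AF}, the parameter
$w$ classifies the intersection space complexes on $X\setminus T$.

Fix $w$ and let $C=C_{2m+2}$. This complex on $T$ is obtained by restricting
to $T\times L_T$ and pushing forward. So \eqref{eq:tri} gives a triangle
\begin{equation}\label{eq:T}
C\longrightarrow H^*(M)\otimes\FF_T\longrightarrow J\otimes\FF_T
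\xrightarrow{[1]} .
\end{equation}
On hypercohomology the second map is restriction to $T\times P$, followed by
$\varphi^*$ and by the $H^*(F\times T)$-linear map $\lambda_w$. By
\eqref{eq:twist} it is
\[
\ell_w+\epsilon\ell':H^*(M)\otimes H^*(T)\to J\otimes H^*(T),
\]
where restriction to $P$ is understood. On stalks it is $\ell_w$. By
\eqref{eq:images} and Lemma~\ref{lem:lin}, the map $\ell_w:H^i(M)\to J^i$ is
bijective for $i=m\pm2$, injective for $i=m-1$ and surjective for $i=m+1$.
Therefore
\[
\cH^{m-1}(C)=\cH^{m+2}(C)=0 .
\]

The sheaves $\cH^i=\cH^i(C)$ are constant, and $T$ has cohomology only in
degrees $0$ and $2$. For $i>m\geq j$ the group $\Hom(\cH^i[-i],\cH^j[-j])$ can
be nonzero only if $i-j=2$. In that case $i=m+2$ or $j=m-1$, so it is zero as
well. Thus $\Hom(\tau_{>m}C,\tau_{\leq m}C)=0$, and there is at most one
extension over $T$.

An extension exists if and only if the connecting map
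$\tau_{>m}C\to\tau_{\leq m}C[1]$ vanishes. Since $\dim T=2$, we have
$\Hom(\tau_{>m+1}C,\tau_{\leq m}C[1])=0$. So the connecting map vanishes if
and only if its restriction to $\cH^{m+1}[-m-1]$ does. As $\cH^{m+1}$ is
constant, this happens if and only if $\HH^{m+1}(T,C)$ surjects onto a stalk
of $\cH^{m+1}$.

Compare the long exact sequences of \eqref{eq:T} on $T$ and at a point. The
classes in the stalk that come from $J^m$ always lift. So surjectivity means
that every $\zeta\in H^{m+1}(M)$ with $\ell_w\zeta=0$ lifts to an element
$\zeta+\epsilon\zeta'$ of the kernel of $\ell_w+\epsilon\ell'$. Equivalently,
$\ell'\zeta+\ell_w\zeta'=0$ for some $\zeta'\in H^{m-1}(M)$. By
\eqref{eq:images} and Lemma~\ref{lem:lin}, this holds for all such $\zeta$
exactly when $w\in V(\FF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}(2)]
If $K_w$ comes from a pair, Remark~\ref{rem:ideal} gives
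$0=\lambda_w(x(y-a))=x(b-a)$, so $a=b$.

Conversely, suppose that $a=b$. The cdga $C^*(L)$ is the tensor product of
$C^*(S^2)$ with the free cdga on $y$. So $y\mapsto a$ defines a map of
constant sheaves of cdgas $C^*(L)\to C^*(S^2)$ on $B^\circ$. This is a
multiplicative splitting inducing $\lambda_w$, and
Proposition~\ref{prop:mult} realizes it. By Lemma~\ref{lem:link}, the
resulting fibration of link pairs over $T$ satisfies the hypotheses of
Proposition~\ref{prop:range} with $s=2$ and $q=m$. Hence the splitting over
$T$ is realized too.
\end{proof}

\begin{remark}
Existence depends on the coefficients. For $V=\{z^2=2\}$ there are two
intersection space complexes over $\mathbb R$ and none over $\QQ$.

For $V=\emptyset$ there is none, although both link bundles are trivial. So
Theorem 9.8 of the arXiv version of \cite{AF}, which does not ask the
trivializations to be compatible, is not correct as stated. The proof of
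Lemma 9.7 there treats the cone of a map between formal constant complexes as
formal, and this fails for \eqref{eq:T}. The results of \cite{AF,AEF} for
compatible trivializations are not affected.
\end{remark}

\section{Duality}\label{sec:dual}

\subsection{Verdier duality}

\begin{lemma}\label{lem:orth}
Let $X$ be oriented with connected regular stratum. Let $S$ be an oriented
singular stratum with a tubular neighbourhood whose link is a manifold. If $K$
and $K'\cong\mathcal DK[-d]$ have splittings $\lambda,\lambda'$ along $S$,
then the product of a class in $\ker\lambda$ and a class in $\ker\lambda'$ has
zero integral along the fibres of the link bundle.
\end{lemma}

\begin{proof}
Let $O$ be the open tubular neighbourhood. By \eqref{eq:tri}, $\ker\lambda$ is
the image of $\HH^*(O,K)$ in $H^*(O\setminus S)$, and likewise for $\lambda'$.
The evaluation map $K\otimes K'\to\omega_X[-d]$ restricts on the regular
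stratum to a nonzero multiple of multiplication. So the product is Poincar\'e
dual to a Borel--Moore class of $O\setminus S$ that extends to $O$. Its
boundary in the Borel--Moore homology of $S$ is therefore zero. Up to sign,
this boundary is Poincar\'e dual to the fibre integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}(3)]
By Theorem~\ref{th:AF} and part (1), $\mathcal DK_{(a,b)}[-d]\cong
K_{(a',b')}$ for some $(a',b')$. The fibre integrals of $(y-a)\,x(y-b')$ and
of $x(y-b)(y-a')$ are $b'-a$ and $a'-b$. Both vanish by Lemma~\ref{lem:orth}.
\end{proof}

\subsection{Failure of Poincar\'e duality}

Write $b_i(K)=\dim\HH^i(X,K)$.

\begin{theorem}\label{th:nopd}
There is a compact oriented pseudomanifold $X$, with three strata of even
codimension, simply connected links and trivial link bundles, which has
exactly two middle perversity intersection space complexes over any field of
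characteristic zero. Both satisfy $b_5\neq b_{d-5}$. The space $X$ has no
middle perversity intersection space pair.
\end{theorem}

\begin{proof}
Use the construction of Section~\ref{sec:univ} with $n=1$ and
$V=\{(0,1),(1,0)\}$. Only the assertion about Betti numbers remains to be
proved.

The complex $K_w|_T$ lies in degrees $>m$, so
$\HH^5(X,K_w)=\HH^5_c(X\setminus T,K_w)$. We have
$K_w|_{B^\circ}=\FF[-3]\oplus\FF[-5]$, and $H^i(B,\partial B)=0$ for $i\leq1$.
The compactly supported cohomology of the regular stratum is $H^*(W,E)$. This
gives an exact sequence
\[
0\to H^5(W,E)\to\HH^5(X,K_w)\to H^2(B,\partial B)\xrightarrow{\ \delta\ }
H^6(W,E).
\]
Compare it with the same sequence for the direct image of the constant sheaf
on the regular stratum. The summand $\FF[-3]$ maps to $C_6$ by $y-a$. Hence
$\delta(\kappa')$ is the coboundary of $\kappa'(y-a)$, viewed in $H^5(E)$ by
\eqref{eq:incl}.

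By the choice of $W$, we have $\delta(\kappa')=0$ if and only if $\kappa'$ is
a multiple of $\kappa$ and $\kappa'a=0$. The class $\kappa a$ is the
coboundary of $\theta a\in H^4(\partial B)$. Since $H^4(B)=0$, it vanishes
only for $a=0$. Therefore
\[
b_5(K_{(0,1)})=b_5(K_{(1,0)})+1 .
\]
Finally, $b_{d-5}(K_w)=b_5(K_{w^*})$ by Theorem~\ref{th:univ}(3).
\end{proof}

In this example one complex minimizes $b_5$ and the other minimizes
$b_{d-5}$, so no complex is general in the sense of
\cite[Definition 10.5]{AF}. With a single singular stratum, general complexes
exist as soon as any complex does, and they satisfy duality
\cite[Proposition 10.3, Theorem 10.6]{AF}. Our last example shows that even
then duality can fail for all pairs. A bundle with a nonzero local duality
obstruction was given in \cite{BC}; here the failure appears in the Betti
numbers, for every choice of truncation.

\begin{example}\label{ex:pairs}
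Let $E=\mathbb P(\mathcal O\oplus\mathcal O(1))\times S^1$, fibred over
$\mathbb{CP}^2$. Its cohomology is generated by the hyperplane class $h$, a
class $y$ of degree two with $y^2=hy$, and a class $t$ of degree one. The
manifold $E$ is an oriented boundary, and the reduced oriented bordism of
$K(\QQ,2)$ vanishes in degree $7$. The argument of Lemma~\ref{lem:fill}, with
oriented surgery over $BSO\times K(\ZZ,2)$, gives a connected oriented $W$
with $\partial W=E$, $H^1(W)=0$ and $H^2(W)\cong\QQ y$. Let $X$ be the union
of $W$ with the mapping cylinder of $E\to\mathbb{CP}^2$. It has dimension $8$
and one singular stratum, of codimension $4$.

The splittings at $q=1$ are $y\mapsto ah$, $ty\mapsto bth$, with $a,b\in\QQ$.
Call the corresponding complexes $K_{a,b}$. From \eqref{eq:tri} we get an
exact sequence
\[
0\to\QQ t\to\HH^2(X,K_{a,b})\to\QQ y\xrightarrow{\ a\ }\QQ h .
\]
So $b_2=2$ if $a=0$, and $b_2=1$ otherwise. By Lemma~\ref{lem:orth} the
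shifted dual of $K_{a,b}$ is $K_{1-b,1-a}$. So $b_6=2$ if $b=1$, and $b_6=1$
otherwise.

If $K_{a,b}$ comes from a pair, the kernel of the splitting contains
$t(y-ah)$ and $y(y-ah)$. This forces $a=b\in\{0,1\}$. Both values occur: take
the product with $S^1$ of either standard section of the projective bundle.
Thus $X$ has intersection space pairs, and each of them has $(b_2,b_6)=(2,1)$
or $(1,2)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AF} M. Agust\'in Vicente, J. Fern\'andez de Bobadilla.
\emph{Intersection space constructible complexes.} Doc. Math. \textbf{25}
(2020), 1653--1725; arXiv:1804.06185.

\bibitem{AEF} M. Agust\'in, J. T. Essig, J. Fern\'andez de Bobadilla.
\emph{Self-dual intersection space complexes.} arXiv:2005.14616.

\bibitem{Ban10} M. Banagl. \emph{Intersection spaces, spatial homology
truncation, and string theory.} Lecture Notes in Math. \textbf{1997},
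Springer, 2010.

\bibitem{Ban12} M. Banagl. \emph{First cases of intersection spaces in
stratification depth 2.} J. Singul. \textbf{5} (2012), 57--84.

\bibitem{BC} M. Banagl, B. Chriestenson. \emph{Intersection spaces,
equivariant Moore approximation and the signature.} J. Singul. \textbf{16}
(2017), 141--179.

\bibitem{Bou} A. K. Bousfield. \emph{The localization of spaces with respect
to homology.} Topology \textbf{14} (1975), 133--150.

\bibitem{BG} A. K. Bousfield, V. K. A. M. Gugenheim. \emph{On PL de Rham
theory and rational homotopy type.} Mem. Amer. Math. Soc. \textbf{179} (1976).

\bibitem{Ess} J. T. Essig. \emph{Intersection space cohomology of three-strata
pseudomanifolds.} arXiv:1804.06690.

\bibitem{Gai} F. J. Gaisendrees. \emph{Fiberwise homology truncation.}
Dissertation, Universit\"at Heidelberg.

\bibitem{KK} S. Klaus, M. Kreck. \emph{A quick proof of the rational Hurewicz
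theorem and a computation of the rational homotopy groups of spheres.} Math.
Proc. Cambridge Philos. Soc. \textbf{136} (2004), 617--623.

\bibitem{Kl} M. Klimczak. \emph{Poincar\'e duality for spaces with isolated
singularities.} arXiv:1507.07407.

\bibitem{HTT} J. Lurie. \emph{Higher topos theory.} Ann. of Math. Stud.
\textbf{170}, Princeton University Press, 2009.

\bibitem{HA} J. Lurie. \emph{Higher algebra.} 2017.

\bibitem{PT} M. Porta, J.-B. Teyssier. \emph{Topological exodromy with
coefficients.} arXiv:2211.05004.

\bibitem{Su} D. Sullivan. \emph{Infinitesimal computations in topology.} Publ.
Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{Va} R. Vakil. \emph{Murphy's law in algebraic geometry: badly-behaved
deformation spaces.} Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Wa} C. T. C. Wall. \emph{Surgery on compact manifolds.} Second
edition, Amer. Math. Soc., 1999.

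\end{thebibliography}
\end{document}
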